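\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\title[Torelli theorems in weight three]{Varieties of Kummer type which are determined by their intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide for which polarisations a hyperk\"ahler variety of Kummer type can be recovered from its intermediate Jacobian, viewed as an Abelian fourfold of Weil type. In each dimension there are finitely many exceptions (seven for fourfolds), and for these we count the varieties sharing a very general Jacobian. We also deduce that hyperk\"ahler manifolds of known type are bimeromorphic exactly when their integral cohomology rings are Hodge isomorphic.
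\end{abstract}

\maketitle

\section*{Introduction}

A K3 surface is determined by the Hodge structure on its second cohomology lattice. In higher dimensions this fails, even up to birational equivalence: Namikawa \cite{Na} found Abelian surfaces $A$ whose generalised Kummer fourfolds $K_2(A)$ and $K_2(\hat A)$ have Hodge isometric second cohomology and are not birational. Verbitsky's Torelli theorem \cite{Ve} repairs the statement by asking that the isometry come from parallel transport.

Manifolds of Kummer type also carry a Hodge structure of weight three. O'Grady \cite{OG21} and Markman \cite{M23} showed that, in the polarised case, the associated intermediate Jacobian is an Abelian fourfold of Weil type, and that complete families of such fourfolds arise in this way. As for curves and cubic threefolds, this poses a Torelli problem: does the intermediate Jacobian determine the variety? We solve this problem in every dimension and for every type of polarisation. The answer is governed by the representations of an integer by a binary quadratic form (Theorem \ref{thm:criterion}). In a given dimension it is yes for all but finitely many types, and then for every variety of that type. As the dimension grows, arbitrarily many non-birational varieties can have the same Jacobian.

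\subsection*{The Hodge-theoretic invariants}

Integral cohomology is always taken modulo torsion, and $q$ denotes the Beauville--Bogomolov form. A hyperk\"ahler manifold $X$ is of \emph{Kummer type} if it is a deformation of the generalised Kummer variety $K_n(A)$ of dimension $2n\ge4$. We write $m=n+1$. Then $H^2(X,\Z)\simeq U^3\oplus\langle-2m\rangle$ and $b_3(X)=8$, with $h^{2,1}=h^{1,2}=4$; see \cite{Be,GS}. The intermediate Jacobian is the four-dimensional complex torus
\[J(X)=H^3(X,\C)/\bigl(H^{2,1}(X)+H^3(X,\Z)\bigr).\]

The following structures go back to \cite{OG21}, and we derive them in Section \ref{sec:spin}. There are alternating forms $\omega_x$ on $H^3(X)$, linear in $x\in H^2(X)$, such that
\begin{equation}\label{eq:omega}
\int_X a\,a'\,x^{2n-3}=(2n-3)!!\;q(x)^{n-2}\,\omega_x(a,a').
\end{equation}
We put $W_X=\{\omega_x\mid x\in H^2(X,\Q)\}$. The kernels of the non-zero forms in $W_X\otimes\C$ sweep out the quadric of a unimodular symmetric form $g$ on $H^3(X,\Z)$.

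A \emph{polarisation} is a primitive ample class $h$. We write $q(h)=2d$, and let $k$ be the divisibility of $h$ in $H^2(X,\Z)$. A multiple of $\omega_h$ is a primitive polarisation $\Theta$ of $J(X)$, and $g^{-1}\omega_h$ generates a subfield $F\simeq\Q(\sqrt{-md})$ of $\End(J(X))\otimes\Q$. We call the triple $(J(X),\Theta,F)$ the \emph{Weil Jacobian} of $(X,h)$. An isomorphism of Weil Jacobians is an isomorphism of Abelian varieties matching the polarisations and the subfields. For very general $(X,h)$, both conditions are automatic (Corollary \ref{cor:plain}).

Without polarisations there are no exceptions, provided that we remember all of $W_X$. For manifolds of Kummer type, Theorems \ref{thm:weight3} and \ref{thm:ring} give
\[
X\sim_{\rm bim}Y\iff (H^3(X,\Z),W_X)\simeq (H^3(Y,\Z),W_Y)\iff H^*(X,\Z)\simeq H^*(Y,\Z),
\]
where the isomorphisms preserve Hodge structures and the last is one of graded rings. The outer conditions are equivalent for every known deformation type.

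We rely on the following results.
\begin{enumerate}
\item[(T)] Two hyperk\"ahler manifolds are bimeromorphic if and only if there is a parallel transport operator $H^2(X,\Z)\to H^2(Y,\Z)$ preserving the Hodge structures. Such an operator preserves the positive cones, and it is induced by an isomorphism if it takes a K\"ahler class to a K\"ahler class \cite{Ve}, \cite[Theorem 1.3 and Section 4]{M11}.
\item[(S)] The period map is a local isomorphism, and it is surjective on each component of the marked moduli space. A hyperk\"ahler manifold with a line bundle of positive square is projective \cite{Be,H99}.
\item[(M)] For Kummer type, an isometry $\rho$ of $H^2(X,\Z)$ is a monodromy operator if and only if it preserves the orientation of positive three-planes and acts on the discriminant group as multiplication by $\det\rho$ \cite{M23,Mo}.
\end{enumerate}
\medskip

\textbf{Relation to earlier work}: The closest source is O'Grady's paper \cite{OG21}. It computes $H^3(X,\Z)$ and the forms $\omega_x$, interprets them through spinors, and uses them to reprove Mongardi's half of (M). Proposition \ref{prop:marking} restates that computation; we include a proof because the integral normalisation is essential here. The spinor description of these tori is also due to Markman \cite{M23} (see \cite{vG} for an exposition), and the lifting argument in Lemma \ref{lem:lift} is the one familiar from \cite{GLO}. The embedding of $H^2$ in $U^4$ was studied by Wieneck \cite{Wi}, and the lattice $N$ below is the analogue of one used by Apostolov \cite{Ap}. What is new, to our knowledge, is the Torelli statements in weight three, with the list of exceptions and the count. For the other deformation types, Theorem \ref{thm:ring} is a short deduction from \cite{M10,MR,On}.

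\section{Examples which share a Jacobian but are not birational}

\subsection{Dimension Four}

We first describe the arithmetic behind the failure of Torelli, and then carry it out for fourfolds.

Let $(X,h)$ be a polarised variety of Kummer type. A marking, in the sense of Definition \ref{dfn:marking}, identifies $H^2(X,\Z)$ with $v^\perp\subset S$, where $S\simeq U^4$ and $v$ is a primitive vector of square $2m$. Let
\[N=S\cap(\Q v+\Q h).\]
This is an even positive definite lattice of rank two. By (M), the pair $(N,\pm v)$ does not depend on the marking, up to isometry. Since $S$ is unimodular, it projects onto the dual lattice of $v^\perp$. Hence there is an integer $\ell$ such that
\[N=\{(xv+yh)/k\mid x,y\in\Z,\ x\equiv\ell y \bmod k\}.\]
As $h$ is primitive, $\ell$ is prime to $k$. Pairing $(\ell v+h)/k$ with $v$ then shows that $k$ divides $2m$.

\begin{ques}\label{ques}
Which polarised varieties of Kummer type of dimension $2n$ have the same Weil Jacobian as $(X,h)$?
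\end{ques}

We will see that the Weil Jacobian remembers $N\subset S$ and the period, but forgets which vector of $N$ is $v$. The other candidates for $v$ are the primitive vectors of square $2m$, and these come from solutions of
\begin{equation}\label{eq:ellipse}
mx^2+dy^2=mk^2,\qquad x\equiv\ell y\bmod k.
\end{equation}
For instance, if $n=2$, $q(h)=6$ and $k=1$, then $N=\Z v\oplus\Z h$ with $v^2=h^2=6$. Exchanging the roles of $v$ and $h$ produces a second fourfold with the same Weil Jacobian. This resembles the duality of double EPW sextics \cite{OG08}.

\begin{prop}\label{prop:four}
A polarised fourfold $(X,h)$ of Kummer type is determined, among all such, by its Weil Jacobian, unless $(q(h),k)$ appears in the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$q(h)$&6&18&12&30&48&66&210\\ \hline
divisibility $k$&1&2&3&3&3&6&6\\ \hline
number of fourfolds&2&3&2&2&2&2&2\\ \hline
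\end{tabular}
\end{center}
For very general $(X,h)$ in these seven cases, the last row counts the polarised fourfolds with the same Weil Jacobian. They are pairwise non-birational.
\end{prop}

\begin{proof}
By Theorem \ref{thm:criterion} below, we have to count the solutions of \eqref{eq:ellipse} up to sign, or up to rotation if $N\simeq A_2$. Here $m=3$, so all vectors of square $2m$ are primitive. Since $k\mid6$, we may take $\ell=1$ after changing the sign of $y$. As $N$ is even, we have $d\equiv-3\bmod k^2$. Up to sign, the solutions with $y\ne0$ are:
\[
\begin{array}{ll}
k=1:& d=3,\ (0,1);\\
k=2:& d=1,\ (\pm1,3);\qquad d=9,\ (\pm1,1);\\
k=3:& d=6,\ (-1,2);\qquad d=15,\ (-2,1);\qquad d=24,\ (1,1);\\
k=6:& d=33,\ (-5,1);\qquad d=105,\ (1,1).
\end{array}
\]
We have $\det N=12d/k^2$, so $N\simeq A_2$ only for $(d,k)=(1,2)$. In that case the rotations permute the six vectors of square $6$ transitively. The other cases give the table.
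\end{proof}

\subsection{Jacobians shared by many varieties}

In higher dimensions, the integer $2m$ can have many representations by $N$.

\begin{prop}
Let $m$ be a product of $r\ge1$ distinct primes congruent to $1$ modulo $4$. Then there are $2^{r+1}$ pairwise non-birational polarised varieties of Kummer type, of dimension $2m-2$ and Picard rank one, with isomorphic Weil Jacobians.
\end{prop}

\begin{proof}
Embed $N=\langle2\rangle\oplus\langle2\rangle$ primitively in $S$. The equation $x^2+y^2=m$ has $2^{r+2}$ integral solutions, all of them primitive. By Lemma \ref{lem:transitive}, we may assume that $v$ is one of the corresponding vectors. By (S), a very general period in $N^\perp\otimes\C$ belongs to a polarised variety with lattice $N$. Now apply Theorem \ref{thm:criterion}(ii).
\end{proof}

\section{Criterion For Recovering a Variety From Its Jacobian}

\subsection{Spinors and the cup product}\label{sec:spin}

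Fix an Abelian surface $A$, put $\Gamma=H_1(A,\Z)$, and let $\vol\in H^4(A,\Z)$ be the class of a point. The lattice $V=\Gamma\oplus\Gamma^\vee$ carries the form
\[g\bigl((e,\theta),(e',\theta')\bigr)=\theta(e')+\theta'(e).\]
It acts on $H^*(A,\Z)=\bigwedge\Gamma^\vee$ by $(e,\theta)u=\iota_eu+\theta\wedge u$, and $aa'+a'a=g(a,a')$. This identifies the Clifford algebra of $V$ with $\End_\Z H^*(A,\Z)$.

Let $\tau$ act in degrees $0,\dots,4$ by the signs $+,+,-,-,+$, and put $(u,w)=-\int_A\tau(u)\wedge w$. This pairing is symmetric and unimodular, and $V$ acts by self-adjoint operators. We set $S=H^{\rm ev}(A,\Z)\simeq U^4$. For $u,w\in S_\C$, define
\[b_{u,w}(a,a')=(au,a'w),\qquad \Ann u=\{a\in V_\C\mid au=0\}.\]
The transpose of $b_{u,w}$ is $b_{w,u}$, and
\begin{equation}\label{eq:cliff}
b_{u,w}+b_{w,u}=(u,w)\,g.
\end{equation}
In particular, $a\mapsto au$ is a similitude onto $H^{\rm odd}(A,\C)$ with multiplier $u^2/2$ whenever $u^2\neq0$.

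We use three standard facts about spinors \cite{Ch}.
\begin{itemize}
\item A non-zero isotropic vector of $V_\C$ kills a four-dimensional subspace of $S_\C$.
\item A maximal isotropic subspace of $V_\C$ kills exactly one line in $H^*(A,\C)$.
\item The action of $\Spin(V_\C)$ on $S_\C$ identifies $\mathfrak{so}(V_\C)$ with $\mathfrak{so}(S_\C)=\bigwedge^2S_\C$, and $V_\C$ becomes a half-spin representation of the latter.
\end{itemize}
The map
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^2S_\C\to\bigwedge^2V_\C^\vee,\qquad u\wedge w\mapsto b_{u,w}-b_{w,u},
\end{equation}
is non-zero and equivariant. By Schur's lemma it is a multiple of the identification above, so it is injective.

\begin{prop}[cf.\ \cite{OG21}]\label{prop:marking}
Let $K=K_n(A)$ and $v=m-\vol\in S$. There are an isometry $H^2(K,\Z)\simeq v^\perp$ and an isomorphism $H^3(K,\Z)\simeq V$ under which \eqref{eq:omega} holds with $\omega_x=b_{v,x}$.
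\end{prop}

\begin{proof}
\emph{Step 1: existence of $\omega$.} Let $\sigma$ be the symplectic form on a deformation of $K$. For $a,a'\in H^3$, we have $aa'\sigma^n=0$ by type. So the left side of \eqref{eq:omega}, as a polynomial in $x$, vanishes to order at least $n-2$ at $\sigma$. By (S), these points fill an open subset of the quadric $q=0$. Hence $q^{n-2}$ divides the polynomial, and this defines $\omega_x$.

By construction, $\omega$ is a morphism of Hodge structures $H^2\otimes H^3\otimes H^3\to\Q(-4)$. Therefore
\begin{equation}\label{eq:kernel}
H^{2,1}\subset\ker\omega_\sigma.
\end{equation}
By Zariski density, $\omega_x$ has rank at most four whenever $q(x)=0$.

\emph{Step 2: a basis of $H^3$.} Let $A_0\subset A^m$ be the kernel of the sum map, and let $B\subset A_0$ be the subtorus where the first two coordinates agree. For $\alpha\in H^*(A,\Z)$, the invariant class $\sum{\rm pr}_i^*\alpha$ gives a class $\mu(\alpha)$ on $K$ through the Hilbert--Chow morphism $K\to A_0/\mathfrak S_m$. It is integral, being the image of $\alpha$ under the universal subscheme $\Xi\subset K\times A$. Let $E$ be the exceptional divisor. We have the orthogonal decomposition
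\[H^2(K,\Z)=\mu H^2(A,\Z)\oplus\Z\delta,\qquad [E]=2\delta,\qquad q(\delta)=-2m,\]
and we omit $\mu$ in degree two.

Let $K^\circ\subset K$ be the locus of subschemes supported on at least $m-1$ points. Its complement has codimension two. Choose a resolution $j:\tilde E\to E\subset K$ which is an isomorphism over $K^\circ$. Then $\tilde E$ maps onto $B/\mathfrak S_{m-2}$, and the general fibre is a $\mathbb P^1$ on which $E$ has degree $-2$. Let $p:\tilde E\to A$ record the double point, and put
\[\nu(\theta)=\tfrac12\,j_*p^*\theta\in H^3(K,\Q)\qquad\text{for }\theta\in H^1(A,\Z).\]

To see that $\nu(\theta)$ is integral, pull the Poincar\'e bundle back to $\Xi\times\hat A$ and push it forward to a vector bundle $\mathcal V$ on $K\times\hat A$. Over $K^\circ$, the scheme $\Xi$ is smooth and its ramification divisor maps isomorphically onto $E\cap K^\circ$. By Grothendieck--Riemann--Roch, the $(3,1)$ K\"unneth component of ${\rm ch}_2(\mathcal V)$ agrees over $K^\circ$ with $-\sum\nu(\theta_i)\otimes\theta_i^\vee$, for dual integral bases of $H^1(A)$ and $H^1(\hat A)$. The same holds on $K$, because $H^3(K,\Q)$ injects into $H^3(K^\circ,\Q)$. Since $H^1(K)=0$, this is also the $(3,1)$ component of $-c_2(\mathcal V)$, which is integral.

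We now exhibit dual cycles. Let $C\subset A$ be a coordinate circle and $T\subset A$ a coordinate two-torus not containing it. Consider the real three-cycles in $K$ formed by
\begin{itemize}
\item the subschemes $\{s+c_1,\ t+c_2,\ -s-t+c_3,\ c_4,\dots,c_m\}$ with $s\in T$ and $t\in C$;
\item the subschemes made of a double point at $t+c_1$, with arbitrary tangent direction, and the points $-2t+c_3,c_4,\dots,c_m$, with $t\in C$.
\end{itemize}
In each case the $c_i$ are general, subject to the sum being zero. The first cycle misses $E$, so $\nu$ vanishes on it, while $\mu(\alpha)$ takes the value $\pm\alpha(T\times C)$ for $\alpha\in H^3(A)$. On the second, $\mu(\alpha)$ vanishes and $\nu(\theta)$ takes the value $\pm\theta(C)$. As $b_3(K)=8$, we obtain an isomorphism
\[V\to H^3(K,\Z),\qquad(e,\theta)\mapsto\mu(\iota_e\vol)+\nu(\theta).\]

\emph{Step 3: the forms $\omega_\xi$ for $\xi\in H^2(A)$.} We claim that
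\begin{equation}\label{eq:blocks}
\omega_\xi(e,e')=-\xi(e,e'),\qquad\omega_\xi(e,\theta)=0,\qquad\omega_\xi(\theta,\theta')=-m\int_A\theta\theta'\xi.
\end{equation}
The mixed term is the integral over $\tilde E$ of a class pulled back from $B/\mathfrak S_{m-2}$, which has smaller dimension, so it vanishes. For the others we may assume, by linearity, that $\xi=\theta_1\theta_2+\theta_3\theta_4$ for a real basis with $\theta_1\theta_2\theta_3\theta_4=\vol$. Let $e_1,\dots,e_4$ be the dual basis. Since $q(\xi)=2$, equation \eqref{eq:omega} reads
\[\omega_\xi(a,a')=(m-3)!\int_Kaa'\,\frac{\xi^{2n-3}}{(2n-3)!}.\]

Let $L\subset\Z^m$ be a primitive sublattice of rank $r$, and let $(G_{ij})$ be the matrix of the orthogonal projection onto $L_\R$. Let $\Omega$ be the restriction of $\sum{\rm pr}_i^*\xi$ to $A\otimes L$. Using an orthonormal basis of $L_\R$ to put $\Omega$ in standard form, we find for one-forms $\eta_1,\dots,\eta_{2s}$ that
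\[\int_{A\otimes L}\eta_1\cdots\eta_{2s}\,\frac{\Omega^{2r-s}}{(2r-s)!}=(\det L)^2\,\Pf\bigl(\langle\eta_i,\eta_j\rangle\bigr).\]
Here $\langle\,,\rangle$ is the alternating form with $\langle{\rm pr}_i^*\theta_1,{\rm pr}_j^*\theta_2\rangle=\langle{\rm pr}_i^*\theta_3,{\rm pr}_j^*\theta_4\rangle=G_{ij}$, all other pairs being orthogonal.

For $A_0$, we have $\det L=m$ and $G_{ij}=\delta_{ij}-1/m$. Thus
\[\omega_\xi(e_1,e_2)=\frac{(m-3)!}{m!}\,m^2\sum_{i,j}G_{ij}(G_{ii}G_{jj}-G_{ij}^2)=-1,\]
because the diagonal terms vanish and the others equal $-(m-2)/m^2$.

For $B$, we have $\det L=2m$ and $G_{11}=1/2-1/m$. The classes $j^*j_*p^*\theta$ and $j^*[E]\cdot p^*\theta$ agree over $K^\circ$. On the rest of $\tilde E$ the class $\xi^{2n-3}$ vanishes, since the image of that locus in $A_0/\mathfrak S_m$ has dimension at most $2n-4$. So we may replace the first class by the second in our integral, which gives
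\[\omega_\xi(\theta_1,\theta_2)=\frac{(m-3)!}{4}\cdot\frac{-2}{(m-2)!}\,(2m)^2\Bigl(\frac12-\frac1m\Bigr)=-m.\]
The indices $(3,4)$ give the same two values, and for the remaining pairs of indices the Pfaffians vanish. This proves \eqref{eq:blocks}.

\emph{Step 4: the form $\omega_\delta$.} Differentiating \eqref{eq:omega} at $\xi$ in the direction $\delta$ shows that $\omega_\delta(a,a')$ is proportional to $\int_Eaa'\xi^{2n-4}$. For $a,a'\in\Gamma$ this vanishes for reasons of dimension, as before. Let $M$ and $M^*$ be the matrices of $\xi(e,e')$ and $\int_A\theta\theta'\xi$, so that $MM^*=-\Pf(M)$ and $q(\xi)=2\Pf(M)$. Then
\[-\omega_{\xi+t\delta}=\begin{pmatrix}M&tD\\-tD^{\mathsf T}&mM^*+tD'\end{pmatrix}\]
for fixed matrices $D$ and $D'$. If $mt^2=\Pf(M)\ne0$ then this has rank four by Step 1. The Schur complement of $M$ therefore vanishes:
\[mM^*+tD'=m^{-1}D^{\mathsf T}M^*D.\]
Changing the sign of $t$ gives $D'=0$. As $M^*$ varies we get $\bigwedge^2(D/m)={\rm id}$, and hence $D=\pm m$.

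Finally, $v^\perp=H^2(A,\Z)\oplus\Z w$ with $w=m+\vol$, and $(e,\theta)v=m\theta-\iota_e\vol$. It follows that $b_{v,\xi}$ is given by the formulas \eqref{eq:blocks}. Likewise, $b_{v,w}$ vanishes on $\Gamma$ and on $\Gamma^\vee$, and $b_{v,w}(e,\theta)=m\theta(e)$. Sending $\delta$ to the appropriate one of $\pm w$ completes the proof.
\end{proof}

\begin{dfn}\label{dfn:marking}
For each $n$, we fix the identifications of Proposition \ref{prop:marking}. A \emph{marking} of a manifold $X$ of Kummer type is their composite with a parallel transport operator $H^*(X,\Z)\to H^*(K_n(A),\Z)$. We write $\sigma_X\in S_\C$ for the image of the symplectic form.
\end{dfn}

From now on, all manifolds of Kummer type are marked. We can read off the structures described in the introduction. As $v^2\ne0$, the kernel of $\omega_x$ is $\Ann x$, which is isotropic for $x\neq0$. So \eqref{eq:kernel} gives
\[H^{2,1}(X)=\Ann\sigma_X.\]
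Conversely, every isotropic vector of $V_\C$ kills a non-zero element of the hyperplane $v^\perp_\C$. Hence the kernels of the non-zero forms in $W_X\otimes\C$ sweep out the quadric of $g$, and $W_X$ determines $g$ up to sign. If $h$ is a polarisation then $g$ and $\omega_h$ are compatible with the Hodge structure. Moreover, $g^{-1}\omega_h$ is a skew-adjoint similitude with multiplier $md$, so its square is $-md$.

\subsection{From weight three to weight two}

\begin{lem}\label{lem:lift}
Let $X$ and $Y$ be of Kummer type, and let $\gamma\in\GL(V)$ be a Hodge isomorphism from $H^3(X,\Z)$ to $H^3(Y,\Z)$ with $\gamma^*g=\varepsilon g$, where $\varepsilon=\pm1$. Then there is a $\rho\in\SO(S)$ such that $\rho(\sigma_X)\in\C\sigma_Y$ and
\begin{equation}\label{eq:equivariant}
b_{\rho u,\rho w}(\gamma a,\gamma a')=\varepsilon\,b_{u,w}(a,a')\qquad\text{for all }u,w\in S,\ a,a'\in V.
\end{equation}
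\end{lem}

\begin{proof}
Suppose first that $\varepsilon=1$. Then $\gamma$ extends to an automorphism of the Clifford algebra $\End_\Z H^*(A,\Z)$. Automorphisms of matrix rings over $\Z$ are inner, so there is a $\rho\in\GL(H^*(A,\Z))$ with $\rho(au)=\gamma(a)\rho(u)$.

The spinor $\rho(\sigma_X)$ is killed by $\Ann\sigma_Y$, so it is a multiple of $\sigma_Y$. Since $\sigma_X$ generates $H^*(A,\C)$ as a Clifford module, it follows that $\rho$ preserves parity. The elements of $V$ are self-adjoint for the pairing $(\rho u,\rho w)$. By Schur's lemma and unimodularity, this pairing equals $\pm(u,w)$. The sign is positive, because $(\sigma_X,\bar\sigma_X)$ and $(\sigma_Y,\bar\sigma_Y)$ are both positive. This gives \eqref{eq:equivariant}. It also shows that $\rho$ lies in $\Spin(V_\C)$, which acts on $S_\C$ with determinant one.

For $\varepsilon=-1$, put $\gamma_0(e,\theta)=(e,-\theta)$, and let $\rho_0$ act in degrees $0,\dots,4$ by the signs $+,-,-,+,+$. Then $\rho_0(au)=\gamma_0(a)\rho_0(u)$ for $u\in S$. The map $\rho_0$ restricts to an element of $\SO(S)$, and it reverses the sign of the pairing on $H^{\rm odd}(A,\Z)$. We apply the previous argument to $\gamma_0\gamma$, with $\rho_0(\sigma_Y)$ in place of $\sigma_Y$, and compose the result with $\rho_0$.
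\end{proof}

\begin{lem}\label{lem:realise}
Two manifolds $X$ and $Y$ of Kummer type and dimension $2n$ are bimeromorphic if and only if there is a $\rho\in\SO(S)$ with $\rho(v)=\pm v$ and $\rho(\sigma_X)\in\C\sigma_Y$. If, in addition, $\rho(h)=\pm h'$ for polarisations $h$ and $h'$, then $(X,h)\simeq(Y,h')$.
\end{lem}

\begin{proof}
An isometry of $v^\perp$ extends to $S$ by $v\mapsto\varepsilon v$ exactly when it acts by $\varepsilon$ on the discriminant group. So the restrictions to $v^\perp$ of the elements of $\SO(S)$ preserving $\pm v$ are the isometries which act on the discriminant group by their determinant. By (M), these are the monodromy operators and their negatives. Now apply (T). For the last statement, the one of $\pm\rho$ which is a parallel transport operator preserves the positive cones, and so sends $h$ to $h'$.
\end{proof}

\begin{thm}\label{thm:weight3}
Two manifolds $X$ and $Y$ of Kummer type are bimeromorphic if and only if there is a Hodge isomorphism $\gamma:H^3(X,\Z)\to H^3(Y,\Z)$ with $\gamma^*W_Y=W_X$.
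\end{thm}

\begin{proof}
Bimeromorphic hyperk\"ahler manifolds have Hodge isomorphic integral cohomology rings \cite[Corollary 2.7]{H03}, so the condition is necessary.

Conversely, let $v_X$ and $v_Y$ be the vectors $v$ attached to the two dimensions. The condition gives $\gamma^*g=\pm g$, so Lemma \ref{lem:lift} applies. By \eqref{eq:equivariant} and the injectivity of \eqref{eq:wedge}, we have $\rho(v_X)\wedge S_\Q=v_Y\wedge S_\Q$. Hence $\rho(v_X)=\pm v_Y$. In particular the dimensions agree, and we conclude by Lemma \ref{lem:realise}.
\end{proof}

\begin{rmk}
The condition on $W_X$ cannot be dropped. By Step 2 above, $H^3(K_n(A),\Z)\simeq H^3(A,\Z)\oplus H^1(A,\Z)(-1)$. So both of Namikawa's fourfolds have intermediate Jacobian $A\times\hat A$.
\end{rmk}

\subsection{Counting varieties with a given Weil Jacobian}

A single polarisation determines less than $W_X$. The next lemma lets us use any primitive vector of square $2m$ in place of $v$.

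\begin{lem}\label{lem:transitive}
For each primitive $u_0\in S$ of square $2m$, there are $\gamma\in{\rm O}(V)$ and $\rho\in\SO(S)$ which satisfy \eqref{eq:equivariant} with $\varepsilon=1$, and such that $\rho(u_0)=v$ and $\gamma(\Ann w)=\Ann\rho(w)$ for all $w\in S_\C$.
\end{lem}

\begin{proof}
For $\xi\in\bigwedge^2\Gamma^\vee$ and $\eta\in\bigwedge^2\Gamma$, the elements $\exp\xi$ and $\exp\eta$ of $\Spin(V_\Q)$ preserve both $V$ and $H^*(A,\Z)$. They act on $S$ as the Eichler transvections attached to the isotropic vectors $\vol$ and $1$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, the group generated by these transvections is transitive on primitive vectors of a given square in $U^4$.
\end{proof}

Let $P$ be the set of primitive vectors of square $2m$ in $N$. Let $R\subset\SO(N)$ be the subgroup acting by $\pm1$ on $N^\vee/N$. If a rotation $r\ne1$ acts trivially on $N^\vee/N$, then $\det N$ divides $\det(r-1)$. For $r\ne-1$ the latter is at most $3$, which forces $N\simeq A_2$. Thus $R=\{\pm1\}$, unless $N\simeq A_2$, in which case $R=\SO(N)$ has order six.

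\begin{thm}\label{thm:criterion}
Let $(X,h)$ be a polarised variety of Kummer type and dimension $2n$. Let $\mathcal F$ be the set of isomorphism classes of polarised varieties of Kummer type and dimension $2n$ whose Weil Jacobian is isomorphic to that of $(X,h)$.
\begin{enumerate}
\item[(i)] We have $|\mathcal F|\le|P/R|$.
\item[(ii)] If $(X,h)$ is very general then $|\mathcal F|=|P/R|$, and the members of $\mathcal F$ are pairwise non-birational.
\end{enumerate}
In particular, all polarised deformations of $(X,h)$ are determined by their Weil Jacobians if and only if $R$ acts transitively on $P$.
\end{thm}

\begin{proof}
(i) Let $(Y,h')\in\mathcal F$, with lattice $N_Y\subset S$, and let $\gamma\in\GL(V)$ come from an isomorphism of Weil Jacobians. Then $\gamma^*\omega_{h'}$ is proportional to $\omega_h$. Conjugation by $\gamma$ matches the elements of trace zero in the two quadratic fields, so it takes $g^{-1}\omega_h$ to a multiple of $g^{-1}\omega_{h'}$. Hence $\gamma^*g$ is proportional to $g$, and $\gamma^*g=\pm g$ by unimodularity.

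Let $\rho_Y$ be given by Lemma \ref{lem:lift}. By \eqref{eq:equivariant} and the injectivity of \eqref{eq:wedge}, the bivector $\rho_Y(v)\wedge\rho_Y(h)$ is proportional to $v\wedge h'$. Therefore $\rho_Y(N)=N_Y$, and
\[u_Y=\rho_Y^{-1}(v)\in P.\]

Suppose that $u_Z=r(u_Y)$ for some $(Z,h'')\in\mathcal F$ and $r\in R$. The rotation $r$ extends to an isometry $\tilde r$ of $S$ acting by $\pm1$ on $N^\perp$. As $N^\perp$ has rank six, $\det\tilde r=1$. Then $\rho_Z\tilde r\rho_Y^{-1}\in\SO(S)$ fixes $v$ and takes $\C\sigma_Y$ to $\C\sigma_Z$. It also takes $N_Y$ to $N_Z$, and so $h'$ to $\pm h''$. Lemma \ref{lem:realise} gives $(Y,h')\simeq(Z,h'')$. Thus $\mathcal F$ injects into $P/R$.

(ii) For very general $(X,h)$, we have $S\cap\sigma_X^\perp=N$, and the only isometries of $N^\perp$ which preserve $\C\sigma_X$ are $\pm1$. For $u\in P$, choose $(\gamma_u,\rho_u)$ as in Lemma \ref{lem:transitive}, with $\rho_u(u)=v$. By (S), there is a marked manifold $Y_u$ with period $\rho_u(\sigma_X)$. Its Picard lattice is $\rho_u(N)\cap v^\perp$, which is positive definite of rank one. So $Y_u$ is projective, and this lattice has an ample generator $h_u$.

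The map $\gamma_u$ takes $\Ann\sigma_X$ to $\Ann\sigma_{Y_u}$, so it gives an isomorphism $J(X)\simeq J(Y_u)$. It preserves $g$ and, by \eqref{eq:equivariant}, it matches the lines $\Q\omega_h$ and $\Q\omega_{h_u}$. Each line contains exactly one primitive polarisation. Hence $(Y_u,h_u)\in\mathcal F$.

Suppose that $Y_u$ and $Y_{u'}$ are birational, and let $\rho$ be given by Lemma \ref{lem:realise}. Then $\rho_{u'}^{-1}\rho\rho_u\in\SO(S)$ preserves $\C\sigma_X$. It therefore preserves $N$ and acts by $\pm1$ on $N^\perp$. Its restriction to $N$ is an element of $R$ sending $u$ to $\pm u'$. So distinct orbits give non-birational varieties, and by (i) these exhaust $\mathcal F$.
\end{proof}

\begin{cor}
Among polarised varieties of Kummer type of dimension $2n$, the Weil Jacobian determines $(X,h)$ whenever $q(h)>2(n+1)k^2$, and in particular whenever $q(h)>8(n+1)^3$. For divisibility one, the only exception is $q(h)=2n+2$.
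\end{cor}

\begin{proof}
A solution of \eqref{eq:ellipse} with $y\ne0$ requires $d\le mk^2$, and we know that $k\le2m$. For $k=1$, such a solution has $x=0$, and it is primitive exactly when $d=m$.
\end{proof}

\begin{cor}\label{cor:plain}
For very general $(X,h)$, a polarised variety $(Y,h')$ of Kummer type and dimension $2n$ belongs to $\mathcal F$ as soon as $J(Y)\simeq J(X)$ as complex tori.
\end{cor}

\begin{proof}
Write $\sigma=\sigma_X$. By \eqref{eq:cliff}, the operator $g^{-1}(b_{\sigma,\bar\sigma}-b_{\bar\sigma,\sigma})$ acts on $H^{2,1}$ and $H^{1,2}$ by opposite non-zero scalars. As $\sigma$ runs through the period domain of $N^\perp$, the bivectors $\sigma\wedge\bar\sigma$ span $\bigwedge^2N^\perp_\C$. So a rational endomorphism or alternating form on $V$ which is compatible with a very general Hodge structure is invariant under $\mathfrak{so}(N^\perp_\C)\simeq\mathfrak{sl}_4$.

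Under this algebra, the half-spin representation $V_\C$ is the sum of the standard representation and its dual. Hence $\End(J(X))\otimes\Q=F$, and $J(X)$ has Picard rank one. Every isomorphism $J(Y)\simeq J(X)$ therefore respects the fields and the polarisations.
\end{proof}

\subsection{The cohomology ring}

We finish with a statement covering all known deformation types: ${\rm K3}^{[n]}$, Kummer, OG6 and OG10.

\begin{thm}\label{thm:ring}
Two hyperk\"ahler manifolds $X$ and $Y$ of known type are bimeromorphic if and only if there is an isomorphism of graded rings $\phi:H^*(X,\Z)\to H^*(Y,\Z)$ preserving the Hodge structures.
\end{thm}

\begin{proof}
Necessity is again \cite[Corollary 2.7]{H03}, so suppose that $\phi$ exists. The dimension and $b_2$ distinguish the known types, so $X$ and $Y$ are deformation equivalent. By the Fujiki relation, $\phi$ preserves $q$ up to sign. The sign is positive, since the signature is $(3,b_2-3)$ and $b_2\ne6$.

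For Kummer type, \eqref{eq:omega} shows that $\phi^*W_Y=W_X$, and we apply Theorem \ref{thm:weight3}. For K3 surfaces and the two O'Grady types, every orientation-preserving isometry of $H^2$ is a monodromy operator \cite{M11,MR,On}. So (T) applies to one of $\pm\phi|_{H^2}$.

For ${\rm K3}^{[n]}$-type, the monodromy operators are the orientation-preserving isometries which act by $\pm1$ on the discriminant group $\Z/(2n-2)$; see \cite{M10} and \cite[Lemma 9.2]{M11}. Composing $\phi$ with a parallel transport operator, we see that it suffices to prove that every graded ring automorphism $\psi$ of $H^*(X,\Z)$ acts by $\pm1$ on this group. This is clear for $n\le3$.

For $n\ge4$, let $Q$ be the quotient of $H^4(X,\Z)$ by the products of classes of degree two. By \cite[Theorem 9.3]{M11}, it is a unimodular lattice of rank $24$ in which $c=c_2(X)/2$ is primitive. Moreover, there is an isometry $e:H^2(X,\Z)\to c^\perp$ which is a morphism of Hodge structures on every deformation of $X$. By \cite[Section 4]{LL}, the graded ring $H^*(X,\R)$ determines a Lie algebra $\mathfrak g\simeq\mathfrak{so}(H^2(X,\R))$ of derivations of degree zero. It acts on $H^2$ in the standard way, and contains the infinitesimal generators of the Hodge circle actions of all deformations of $X$. These generators span $\mathfrak g$, by (S). Thus $\mathfrak g$ kills $c$ and commutes with $e$.

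Since $\psi$ normalises $\mathfrak g$, it preserves $\Z c$ and $c^\perp$. By Schur's lemma and integrality, $e^{-1}\psi e=\pm\psi$ on $H^2(X,\Z)$. So $\psi$ is an isometry of $Q$ sending $c$ to $\pm c$. It therefore acts by $\pm1$ on the discriminant group of $c^\perp$, and hence on that of $H^2(X,\Z)$.
\end{proof}

\begin{rmk}
Integral coefficients are needed in Theorem \ref{thm:ring}. Derived equivalent hyperk\"ahler varieties have Hodge isomorphic rational cohomology rings \cite[Theorem 2]{Ab}, and there are derived equivalent Hilbert schemes of points on K3 surfaces which are not birational \cite{MMY}. As for the restriction to known types, Engel and Marquand \cite{EM} have announced, without presenting a complete proof, that these include all hyperk\"ahler manifolds with $b_2\ge5$. We have not used this announcement.
\end{rmk}

\end{document}
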